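# Random Taylor series in BMOA: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in terms of the coefficients $a_n$, when a random Taylor series $\sum a_n\xi_nz^n$ belongs almost surely to BMOA or to VMOA. The criterion is the same for every nondegenerate centered i.i.d. sequence $(\xi_n)$ of finite variance. We also solve the corresponding problem for the endpoint tent spaces $\mathcal{AT}^\infty_{q,\alpha}$ and Triebel–Lizorkin spaces $\mathcal F^\infty_{q,\alpha}$, for all $0<q<\infty$. This answers Problem A of Fang, Guo, Hou, Zhou and Zhu. As a consequence, we find the expected norm, up to constants, of random Hankel and Toeplitz matrices with an arbitrary variance profile.

## 1. Introduction

Let $\limsup|a_n|^{1/n}\le1$, and put
$$F(z)=\sum_{n\ge1}a_n\xi_nz^n,\qquad B_j=[2^j,2^{j+1}),\qquad \sigma_j=\Big(\sum_{n\in B_j}|a_n|^2\Big)^{1/2}.$$
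The $\xi_n$ are independent complex random variables. For $p\ge2$ we consider the hypothesis
$$\mathbb E\xi_n=0,\qquad \mathbb E|\xi_n|^p\le1,\qquad \mathbb E|\xi_n|\ge\delta>0.\tag{$H_p$}$$
After scaling, Bernoulli, Steinhaus and Gaussian sequences satisfy $(H_p)$ for every $p$.

### Earlier work

For these classical sequences, $F$ lies almost surely in every Hardy space of finite exponent if and only if $a\in\ell^2$ (Littlewood, Paley–Zygmund; see [9]). Marcus and Pisier [11] characterized almost sure membership in $H^\infty$. Gao [7] did so for the Bloch space.

For BMOA only partial results were available.

- Sledd [16] proved in 1981 that $\sum|a_n|^2\log n<\infty$ suffices. The condition $a\in\ell^2$ does not suffice [16, 17]; see also [4].
- Nishry and Paquette [13] proved, in the Gaussian case, that $\sum_k\sup_{j\ge k}\sigma_j^2<\infty$ implies $F\in\mathrm{VMOA}$ almost surely. They also showed that VMOA, BMOA and $H^2\cap\mathrm{Bloch}$ give three different classes of coefficient sequences.

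Fang, Guo, Hou, Zhou and Zhu [5] write $\mathcal X_\star$ for the set of functions whose randomization lies in $\mathcal X$ almost surely. They determine this set for tent and Triebel–Lizorkin spaces with finite outer exponent. Their Problem A asks for $(\mathcal{AT}^\infty_{q,\alpha})_\star$ and $(\mathcal F^\infty_{q,\alpha})_\star$. It includes the case $\mathcal F^\infty_{2,0}=\mathrm{BMOA}$.

### BMOA and VMOA

Write $\mathbb T=\mathbb R/\mathbb Z$, $e(x)=e^{2\pi ix}$ and $e_n(x)=e(nx)$. Sequences are multiplied coordinatewise. For a finitely supported $b=(b_n)_{n\ge1}$, the Marcus–Pisier entropy integral is
$$\mathcal J(b)=\int_0^\infty\sqrt{\log\frac1{|\{x\in\mathbb T:d_b(x)\le t\}|}}\;dt,\qquad d_b(x)^2=\sum_n|b_n|^2|e_n(x)-1|^2 .$$

For $k\ge0$ and $m\ge1$, let $W_{k,m}=[m2^k,(m+1)2^k)$. We call these sets *windows*. For a finitely supported $y=(y_m)_{m\ge1}$, put $y^{[k]}=\sum_my_m1_{W_{k,m}}$. Define
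$$\Psi_k(a)=\sup_{\|y\|_2\le1}\mathcal J(y^{[k]}a),\qquad \Phi(a)=\|a\|_2+\sup_{k\ge0}\Psi_k(a).$$

**Theorem 1.** *Assume $(H_2)$. Then $\mathbb E\|F\|_{\mathrm{BMOA}}\asymp\Phi(a)$, with constants depending only on $\delta$. Moreover:*

1. *If $\Phi(a)<\infty$, then $F\in\mathrm{BMOA}$ almost surely. Otherwise $F\notin\mathrm{BMOA}$ almost surely.*
2. *$F\in\mathrm{VMOA}$ almost surely if and only if $a\in\ell^2$ and $\Psi_k(a)\to0$ as $k\to\infty$.*

If $\mathcal J$ is replaced by the $\ell^1$ norm, the condition becomes C. Fefferman's criterion for a series with nonnegative coefficients to lie in BMOA (see [17]).

### All endpoint spaces

Fix $0<q<\infty$ and $\beta>0$. For $G=\sum_{n\ge1}c_nz^n$, set
$$\|G\|_X^q=\sup_I\frac1{|I|}\int_{\mathcal C(I)}\Big|\sum_n n^\beta c_nz^n\Big|^q(1-|z|)^{\beta q-1}\,dA(z),$$
where $\mathcal C(I)$ is the Carleson box over the arc $I$. For $q=2$ and $\beta=1$ this is equivalent to the BMOA norm [8]. From now on,
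$$p=\max(2,q),\qquad r=\min(1,q),\qquad p'=\frac p{p-1},\qquad q'=\frac q{q-1}.$$

For $i\ge0$ let $|y|_i=\|\sum_{m\in B_i}y_me_m\|_{L^{p'}(\mathbb T)}$. When $q\le2$, this is simply $\|y1_{B_i}\|_2$. For a weight $w=(w_i)_{i\ge0}$, put
$$\Lambda_k(a,w)=\sup\{\mathcal J(y^{[k]}a):\ y\text{ finitely supported},\ |y|_i\le w_i\text{ for all }i\}.$$
Define
$$\Psi_{q,k}(a)=\begin{cases}\sup\{\Lambda_k(a,w):\ w_i\ge0,\ \|w\|_{q'}\le1\},&q\ge1,\\[2pt] \inf\{\Lambda_k(a,w):\ w_i\in[1,\infty],\ \sum_i w_i^{q'}\le1\},&q<1,\end{cases}$$
and
$$\Phi_q(a)=\|\sigma\|_q+\sup_{k\ge0}\Psi_{q,k}(a).$$
Note that $q'<0$ when $q<1$, and that $\Phi_2=\Phi$. All these quantities are homogeneous and nondecreasing in each $|a_n|$.

**Theorem 2.** *Let $0<q<\infty$ and assume $(H_p)$. Then*
$$\mathbb E\|F\|_X\le C\Phi_q(a),\qquad \mathbb P\big(\|F\|_X\ge c\,\Phi_q(a)\big)\ge c,\tag{1}$$
*where $c,C>0$ depend only on $q,\beta,\delta$. In particular, $\|F\|_X$ is almost surely finite if $\Phi_q(a)<\infty$, and almost surely infinite otherwise.*

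Recall that $f\in\mathcal{AT}^\infty_{q,\alpha}$ means that $|f|^q(1-|z|)^{\alpha+1}dA$ is a Carleson measure [15]. This space is $\{0\}$ when $\alpha\le-2$. Also, $\sum a_nz^n\in\mathcal F^\infty_{q,\alpha}$ means that $\sum(n+1)^sa_nz^n\in\mathcal{AT}^\infty_{q,q(s-\alpha)-2}$ for one, equivalently every, $s>\alpha$. Theorem 2 therefore solves Problem A:
$$(\mathcal{AT}^\infty_{q,\alpha})_\star=\Big\{\sum a_nz^n:\ \Phi_q\big((n^{-(\alpha+2)/q}a_n)_{n\ge1}\big)<\infty\Big\}\qquad(\alpha>-2),$$
$$(\mathcal F^\infty_{q,\alpha})_\star=\Big\{\sum a_nz^n:\ \Phi_q\big((n^{\alpha}a_n)_{n\ge1}\big)<\infty\Big\}\qquad(\alpha\in\mathbb R).$$

### The main tool

Let $(g_n)$ be independent standard complex Gaussians, and let $(\varepsilon_n)$ be independent random signs. For $b\in\mathbb C^N$ and bounded $U\subset\mathbb C^N$, put
$$\|b\|_P=\mathbb E\Big\|\sum_n b_ng_ne_n\Big\|_\infty,\qquad \ell(U)=\mathbb E\sup_{u\in U}\Big|\sum_nu_ng_n\Big|.$$
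The seminorms $b\mapsto\|b\|_P$ and $b\mapsto\ell(Ub)$ depend only on the moduli $|b_n|$. Hence they are nondecreasing in these moduli.

**Theorem 3.** *Let the $\xi_n$ be independent and centered, with $\mathbb E|\xi_n|^2\le1$. Then, with an absolute constant $C$,*
$$\mathbb E\sup_{u\in U}\Big\|\sum_nu_n\xi_ne_n\Big\|_\infty\le C\Big(\mathbb E\,\ell(U\xi)+\sup_{u\in U}\|u\|_P\Big).$$

The Gaussian case is a theorem of Fernique, which we use in the proof. Bednorz and Latała [2] proved its sharp Bernoulli analogue.

The BMO norm is a supremum over the position of an arc, its length, and a test function on it. Theorem 3 separates the position from the other two parameters. At a fixed position, stationarity and the maximal theorem give the bound $\|a\|_2$. For a fixed length and test function, the Marcus–Pisier theorem gives the bound $\Psi_k(a)$. The range $q<1$ needs a further argument, because duality is unavailable there.

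## 2. Results used

Constants in Sections 2–4 are absolute. Later they may depend on $q,\beta,\delta$.

**(A) Marcus–Pisier** [11], [10, Ch. 13]. For $b\in\mathbb C^N$,
$$\|b\|_P\asymp\mathbb E\Big\|\sum b_n\varepsilon_ne_n\Big\|_\infty\asymp\|b\|_2+\mathcal J(b).$$
Since our frequencies are nonzero, the term $\|b\|_2$ can be dropped. Indeed, $\int d_b^2=2\|b\|_2^2$ and $d_b\le2\|b\|_2$. For $b\neq 0$ this gives $|\{d_b\le\|b\|_2\}|\le2/3$, so $\mathcal J(b)\gtrsim\|b\|_2$.

**(B) Fernique** [6]; see [2, §8]. For bounded $U\subset\mathbb C^N$,
$$\mathbb E\sup_{u\in U}\Big\|\sum u_ng_ne_n\Big\|_\infty\lesssim\ell(U)+\sup_{u\in U}\|u\|_P.$$

**(C) The majorizing measure theorem** [19]. Every finite $V\subset\mathbb C^N$ has subsets $V_i$, with $|V_i|\le2^{2^i}$, such that
$$\sum_{i\ge0}2^{i/2}\operatorname{dist}_{\ell^2}(v,V_i)\lesssim\ell(V)\qquad(v\in V).$$

**(D) Control by two points** [18, Theorem 3.1.1]. For a nonempty $\mathcal A\subset\{0,1\}^N$, let
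$$h(x)=\min_{x',x''\in\mathcal A}\#\{n:x_n\notin\{x'_n,x''_n\}\}.$$
Under the uniform measure, $\mathbb P(h\ge s)\le2^{-s}\mathbb P(\mathcal A)^{-2}$.

**(E) Hoffmann-Jørgensen** [10, Ch. 6]. For independent centered random vectors $X_n$ in a Banach space,
$$\Big(\mathbb E\Big\|\sum X_n\Big\|^p\Big)^{1/p}\le C_p\Big(\mathbb E\Big\|\sum X_n\Big\|+\Big(\sum\mathbb E\|X_n\|^p\Big)^{1/p}\Big).$$

**(F) Contraction.** Let $\|\cdot\|$ be a quasinorm whose $r$-th power is subadditive. If $|\alpha_n|\le1$, then
$$\mathbb E\Big\|\sum\alpha_n\varepsilon_nx_n\Big\|^r\le C_r\,\mathbb E\Big\|\sum\varepsilon_nx_n\Big\|^r.$$
For $\alpha_n\in\{0,1\}$, the left-hand sum is the average of two copies of the right-hand sum. Binary expansion gives the general case.

## 3. The structure of $\|\cdot\|_P$

Fix $0\ne b\in\mathbb C^N$. For $i\ge0$, let $\eta_i$ be the least $t$ with $|\{d_b\le t\}|\ge e^{-2^i}$. Let $\mu_i$ be normalized Lebesgue measure on the symmetric set $\{d_b\le\eta_i\}$, and put
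$$A_i=\{1\le n\le N:\ \widehat{\mu_i}(n)\ge1/2\}.$$
Averaging over small balls in this way is a classical device of Fernique and of Marcus and Pisier.

**Lemma 4.**

(a) *$\sum_i2^{i/2}\eta_i\lesssim\|b\|_P$.*

(b) *$\|b1_{A_i^c}\|_2\le\eta_i$.*

(c) *Let $c^1,\dots,c^M$ be nonzero vectors with disjoint supports contained in $A_i$. Put $H_m=\sum_nc^m_n\varepsilon_ne_n$. Then*
$$\mathbb E\sup_x\sum_{m=1}^M\frac{|H_m(x)|^2}{\|c^m\|_2^2}\lesssim M+2^i.$$
*The same holds with $g_n$ in place of $\varepsilon_n$.*

*Proof.* (a) For $t<\eta_i$, the integrand in $\mathcal J(b)$ exceeds $2^{i/2}$. It therefore dominates a constant multiple of $\sum_{i:\eta_i>t}2^{i/2}$. Integrate in $t$ and use (A).

(b) We have $\eta_i^2\ge\int d_b^2\,d\mu_i=2\sum_n|b_n|^2(1-\widehat{\mu_i}(n))\ge\|b1_{A_i^c}\|_2^2$.

(c) Write $H_m=\mu_i*\widetilde H_m$, where $\widetilde H_m$ has coefficients $c_n^m\varepsilon_n/\widehat{\mu_i}(n)$. Put $Q=\gamma\sum_m|\widetilde H_m|^2/\|c^m\|_2^2$. The variables $\widetilde H_m(x)/\|c^m\|_2$ are independent and uniformly subgaussian. Hence $\mathbb Ee^{Q(x)}\le2^M$ for a small absolute $\gamma>0$.

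The density of $\mu_i$ is at most $e^{2^i}$. By convexity,
$$\exp\Big(\gamma\sum_m\frac{|H_m(x)|^2}{\|c^m\|_2^2}\Big)\le(\mu_i*e^Q)(x)\le e^{2^i}\int_{\mathbb T}e^Q .$$
Take the supremum over $x$, take expectations, and apply Jensen's inequality. ∎

For $A\subset\{1,\dots,N\}$, let
$$\kappa(A)=\sup\{\|c\|_P^2:\ \operatorname{supp}c\subset A,\ \|c\|_2\le1\}.$$
By Cauchy–Schwarz, $\kappa(A\cup A')\le\kappa(A)+\kappa(A')$ and $\kappa(A)\le|A|$. Put
$$\rho_i(b)=\min\{\|b1_{A^c}\|_2:\ \kappa(A)\le2^i\}.$$
Each $\rho_i$ is 1-Lipschitz on $\ell^2$. The next formula is in the spirit of Pisier's description of the norm $\|\cdot\|_P$ in [11].

**Lemma 5.** *We have $\|b\|_P\asymp\|b\|_2+\sum_{i\ge0}2^{i/2}\rho_i(b)$. Consequently, $\mathbb E\|b\xi\|_P\lesssim\|b\|_P$ whenever $\mathbb E|\xi_n|^2\le1$.*

*Proof.* Lemma 4(c) with $M=1$ gives $\kappa(A_i)\le2^{i+i_0}$ for an absolute integer $i_0$. Thus $\rho_{i+i_0}(b)\le\eta_i$, and Lemma 4(a) gives the inequality $\gtrsim$.

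Conversely, let $A_i'$ attain $\rho_i(b)$. These sets cover the support of $b$, since $\rho_i(b)=0$ once $2^i\ge N$. Split $b$ according to the first $A'_i$ containing each index. Piece $0$ has $P$-norm at most $\|b\|_2$. Piece $i\ge1$ has $P$-norm at most $2^{i/2}\rho_{i-1}(b)$. This gives the inequality $\lesssim$.

Finally, $\mathbb E\rho_i(b\xi)\le\mathbb E\|b\xi1_{(A_i')^c}\|_2\le\rho_i(b)$. ∎

The next lemma is needed only for $q<1$. A *random point* is a $\mathbb T$-valued random variable. It may depend arbitrarily on the signs and on additional randomness.

**Lemma 6.** *Let $b=\sum_mb^m$, where the $b^m$ have disjoint supports, and put $H_m=\sum_nb_n^m\varepsilon_ne_n$. For every random point $\tau$,*
$$\sum_m\big(\mathbb E|H_m(\tau)|^2\big)^{1/2}\lesssim\sum_m\|b^m\|_2+\|b\|_P .$$

*Proof.* Order the pieces so that $s_m=\|b^m\|_2$, $m\ge1$, is nonincreasing. For $m\in B_l$, write $b^m=\sum_{i\ge l}b^{m,i}$ by assigning each index $n$ to the first $i\ge l$ with $n\in A_i$. Such an $i$ exists by Lemma 4(a) and (b). Let $H_{m,i}$ be the corresponding random polynomials.

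For fixed $i$, only indices $m<2^{i+1}$ occur. The pieces with $m<2^i$ are supported outside $A_{i-1}$. With $\eta_{-1}=0$, it follows that
$$\sum_m\|b^{m,i}\|_2^2\le\eta_{i-1}^2+2^is_{2^i}^2 .$$
Cauchy–Schwarz and Lemma 4(c) now give
$$\sum_m\big(\mathbb E|H_{m,i}(\tau)|^2\big)^{1/2}\lesssim2^{i/2}\Big(\sum_m\|b^{m,i}\|_2^2\Big)^{1/2}\le2^{i/2}\eta_{i-1}+2^is_{2^i}.$$
Sum over $i$, using Lemma 4(a) and $\sum_i2^is_{2^i}\le2\sum_ms_m$. ∎

## 4. Proof of Theorem 3

We first show that deleting a random half of the coordinates preserves the $P$-norm, uniformly over a set of vectors, up to an error given by $\ell$.

**Lemma 7.** *Let $S$ be a uniformly random subset of $\{1,\dots,N\}$. There is an absolute constant $C$ such that, for every finite $V\subset\mathbb C^N$,*
$$\mathbb E\max_{v\in V}\big(\|v\|_P-C\|v1_S\|_P\big)\le C\ell(V).$$

*Proof.* We claim that, for fixed $v$ and $i$,
$$\mathbb P\big(4\rho_i(v1_S)<\rho_{i+5}(v)\big)\le2^{-2^{i+2}}.\tag{2}$$
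Let $\mathcal A$ be this event, and suppose that (2) fails. By (D), $\mathbb P(h>2^{i+3})<1/2$. Hence some set $S$ and its complement both satisfy $h\le2^{i+3}$. It follows that four sets $S_1,\dots,S_4\in\mathcal A$ cover all indices outside a set $E$ with $|E|\le2^{i+4}$.

Let $E_l$ attain $\rho_i(v1_{S_l})$, and put $A=E\cup E_1\cup\dots\cup E_4$. Then $\kappa(A)\le2^{i+4}+4\cdot2^i\le2^{i+5}$. Therefore
$$\rho_{i+5}(v)\le\|v1_{A^c}\|_2\le\sum_{l=1}^4\rho_i(v1_{S_l})<\rho_{i+5}(v).$$
This contradiction proves (2).

Take the sets $V_i$ from (C), and let
$$Z_i=\max_{v\in V_i}\big(\rho_{i+5}(v)-4\rho_i(v1_S)\big)_+.$$
By (2), $\mathbb EZ_i\le2^{-3\cdot2^i}\max_V\|v\|_2$. Since the $\rho_i$ are 1-Lipschitz, every $v\in V$ satisfies
$$\rho_{i+5}(v)\le4\rho_i(v1_S)+5\operatorname{dist}(v,V_i)+Z_i .$$
Multiply by $2^{i/2}$ and sum over $i$. The result follows from Lemma 5, (C), and the bound $\max_V\|v\|_2\lesssim\ell(V)$. ∎

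*Proof of Theorem 3.* By monotone convergence we may assume that $U$ is finite. Symmetrize, compare the signs with Gaussians, and apply (B) conditionally on $\xi$. This bounds the left side by a constant times
$$\mathbb E\,\ell(U\xi)+\mathbb E\max_{u\in U}\|u\xi\|_P.$$

To estimate the second term, let $\xi'$ be an independent copy of $\xi$. Put $\zeta_n=\max(|\xi_n|,|\xi_n'|)$. Let $S=\{n:|\xi'_n|>|\xi_n|\}$, with ties decided by independent fair coins. By exchangeability, $S$ is uniform and independent of $\zeta$.

We have $|\xi|\le\zeta$ and $\zeta1_S\le|\xi'|$. Lemma 7, applied conditionally to $V=U\zeta$, gives
$$\mathbb E\max_{u\in U}\big(\|u\xi\|_P-C\|u\xi'\|_P\big)\le C\,\mathbb E\,\ell(U\zeta)\le2C\,\mathbb E\,\ell(U\xi).$$
By Jensen's inequality in $\xi'$,
$$\mathbb E\max_{u\in U}\|u\xi\|_P\le C\max_{u\in U}\mathbb E\|u\xi'\|_P+2C\,\mathbb E\,\ell(U\xi).$$
Lemma 5 completes the proof. ∎

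## 5. Reduction to dyadic blocks

This section is a standard Littlewood–Paley argument. We include it because we need sharp cutoffs and all $q>0$.

For a sequence $h=(h_j)_{j\ge0}$ of nonnegative functions on $\mathbb T$, put
$$[h]=\sup_{k\ge0}\ \sup_{|I|=2^{-k}}\frac1{|I|}\int_I\sum_{j\ge k}h_j .$$
For a polynomial $G=\sum_{n\ge1}c_nz^n$, let
$$\Delta_jG=\sum_{n\in B_j}c_ne_n,\qquad D(G)=\big[(|\Delta_jG|^q)_j\big]^{1/q}.$$
Both $D^r$ and $\|\cdot\|_X^r$ are subadditive. Let $G^0$ and $G^1$ be the parts of $G$ carried by the blocks with $j$ even and $j$ odd.

**Lemma 8.** $\|G\|_X\lesssim D(G)\lesssim\|G^0\|_X+\|G^1\|_X$.

*Proof.* Define
$$K_jh(x)=\int_{\mathbb R}\frac{h(x+2^{-j}s)}{(1+|s|)^3}\,ds,\qquad M_jh(x)=\sup_{|s|\le1}|h(x+2^{-j}s)|^q .$$
If $|I|=2^{-k}$, the translates $I+2^{-j}s$ with $j\ge k$ all lie in one interval of length $(1+2|s|)|I|$. Hence
$$[(K_jh_j)_j]+\sup_j\|K_jh_j\|_\infty\lesssim[h].\tag{3}$$

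For a smooth $m$ supported in $[1/2,4]$, let $T^m_j$ be the multiplier $e_n\mapsto m(2^{-j}n)e_n$. We have $T_j^mh(x)=\int\widehat m(s)h(x+2^{-j}s)\,ds$ and $|h(x+2^{-j}s)|^q\lesssim(1+|s|)^3K_jM_jh(x)$. So, for a fixed integer $L>1+3/q$,
$$|T_j^mh|^q\lesssim\|m\|_{C^L}^q\,K_jM_jh.\tag{4}$$

We also have $M_j\Delta_jG\lesssim K_j(|\Delta_jG|^q)$. To see this, fix a band-limited Schwartz function $\varphi$ with $|\varphi|\ge1$ on $[-1,1]$. Then apply Nikolskii's inequality $\|g\|_\infty\lesssim\|g\|_{L^q(\mathbb R)}$ to $g(s)=\varphi(s)\Delta_jG(x+2^{-j}s)$, whose spectrum lies in a fixed interval.

Now put $\psi(s)=s^\beta e^{-s}$ and
$$u(x,t)=\sum_n\psi(nt)c_ne_n(x),\qquad \mathcal U_i(x)=\int_{2^{-i-1}}^{2^{-i+1}}|u(x,t)|^q\,\frac{dt}t .$$
The substitution $|z|=e^{-t}$ gives $\|G\|_X^q\asymp[\mathcal U]$. Here the region $|z|<e^{-2}$ is controlled by monotonicity of integral means. Fix a smooth $\phi$ supported in $[1/2,4]$ and equal to $1$ on $[1,2]$.

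For the first inequality, write $u(\cdot,t)=\sum_jT_j^{m_{j,t}}\Delta_jG$, where $m_{j,t}(s)=\phi(s)\psi(2^jts)$. If $t\asymp2^{-i}$, then $\|m_{j,t}\|_{C^L}\lesssim2^{-\beta|i-j|}$. With $h_j=K_jK_j(|\Delta_jG|^q)$, estimate (4) gives
$$\mathcal U_i\lesssim\sum_j2^{-\beta q|i-j|/2}h_j,\qquad\text{so}\qquad\sum_{i\ge k}\mathcal U_i\lesssim\sum_{j\ge k}h_j+\sup_j\|h_j\|_\infty .$$
By (3), $[\mathcal U]\lesssim D(G)^q$.

For the second inequality, let $u^\nu$ and $\mathcal U^\nu$ correspond to $G^\nu$. If $j\equiv\nu\pmod2$, then $\Delta_jG=T_j^{\phi/\psi}u^\nu(\cdot,2^{-j})$. The function $t^{-\beta}u^\nu$ is holomorphic in $2\pi x+it$. The sub-mean value inequality therefore gives $M_ju^\nu(\cdot,2^{-j})\lesssim K_j\mathcal U_j^\nu$. Apply (4) and (3). ∎

## 6. The upper bound

Let $a\ne0$ be finitely supported. We prove that $\mathbb E\|F\|_X\lesssim\Phi_q(a)$.

**Step 1: a dominating seminorm.** We choose a family $\mathcal W_k$ of weights for each $k$.

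If $q\ge1$, let $\mathcal W_k=\{w\ge0:\|w\|_{q'}\le1\}$.

If $q<1$, choose $\widetilde w$ with $\sum_i\widetilde w_i^{\,q'}\le1$ and $\Lambda_k(a,\widetilde w)\le2\Psi_{q,k}(a)$. Let $\mathcal W_k$ consist of the single weight
$$w_i=\min\big\{\widetilde w_i,\ (\sigma_{k+i}/\|\sigma\|_q)^{q-1}\big\}.$$
Then $\sum_iw_i^{q'}\le2$. By Hölder's inequality, $\|t\|_q\lesssim\sum_iw_it_i$ for every nonnegative sequence $t$.

In both cases $\Lambda_k(a,w)\le2\Psi_{q,k}(a)$ for all $w\in\mathcal W_k$.

Put $\|h\|_{(k)}=(\int_0^1|h(2^{-k}\theta)|^pd\theta)^{1/p}$. For $G$ with spectrum in $\operatorname{supp}a$, define
$$\mathcal N(G)=\sup_{k\ge0}\ \sup_{w\in\mathcal W_k}\ \sum_iw_i\|\Delta_{k+i}G\|_{(k)}.$$
Throughout this section, blocks on which $a$ vanishes are omitted. Since $q\le p$, Lemma 8 gives
$$\|F\|_X\lesssim D(F)\lesssim\sup_{x\in\mathbb T}\mathcal N\big(F(x+\cdot)\big),$$
where $F$ is viewed as a function on $\mathbb T$.

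By duality, $\mathcal N(\sum c_ne_n)=\sup_{v\in Y}|\sum v_nc_n|$. Here $Y$ consists of the sequences that, for some $k$ and some $w\in\mathcal W_k$, vanish below $2^k$ and satisfy
$$v_n=\int_0^1h_i(\theta)e(n2^{-k}\theta)\,d\theta\quad(n\in B_{k+i}),\qquad\|h_i\|_{L^{p'}}\le w_i .\tag{5}$$
Theorem 3 with $U=Ya$ yields
$$\mathbb E\|F\|_X\lesssim\mathbb E\,\mathcal N(G)+\sup_{v\in Y}\|va\|_P,\qquad G=\sum_na_n\xi_ng_ne_n .\tag{6}$$

**Step 2: the first term of (6).** Let $G_j^*(x)=\sup_k\|\Delta_jG(x+\cdot)\|_{(k)}$. Given $\xi$, the law of $G_j^*(x)$ does not depend on $x$. Moreover, $(G_j^*)^p$ is dominated by the Hardy–Littlewood maximal function of $|\Delta_jG|^p$. Hence
$$\mathbb E_gG_j^*(0)^{2p}=\mathbb E_g\int_{\mathbb T}(G_j^*)^{2p}\lesssim\mathbb E_g\int_{\mathbb T}|\Delta_jG|^{2p}\lesssim\|a\xi1_{B_j}\|_2^{2p}.$$
Take square roots and then expectations in $\xi$. Minkowski's inequality in $L^{p/2}$ and $(H_p)$ give $\mathbb EG_j^*(0)^p\lesssim\sigma_j^p$.

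If $q\ge1$, then $\mathcal N(G)\le(\sum_jG_j^*(0)^q)^{1/q}$. If $q<1$, then $\mathcal N(G)\le\sum_j(\sigma_j/\|\sigma\|_q)^{q-1}G_j^*(0)$. In either case $\mathbb E\,\mathcal N(G)\lesssim\|\sigma\|_q$.

**Step 3: the second term of (6).** Let $v$ be as in (5). For $n\in W_{k,m}$ with $m\in B_i$, write $n2^{-k}=m+s_n$, where $0\le s_n<1$. Expanding $e(s_n\theta)$ gives
$$v_n=\sum_{l\ge0}\frac{(2\pi\mathrm i\,s_n)^l}{l!}\,y^l_m,\qquad y_m^l=\int_0^1\theta^lh_i(\theta)e(m\theta)\,d\theta .$$
Since $1<p'\le2$, M. Riesz's theorem gives $|y^l|_i\lesssim w_i$, uniformly in $l$. By monotonicity of $\|\cdot\|_P$ and (A),
$$\|va\|_P\le\sum_{l\ge0}\frac{(2\pi)^l}{l!}\big\|(y^l)^{[k]}a\big\|_P\lesssim\Lambda_k(a,w)\le2\Psi_{q,k}(a).$$
This proves the upper bound for finitely supported $a$.

## 7. The lower bound for random signs

Let $a$ be finitely supported and let $R=\sum a_n\varepsilon_nz^n$. We prove
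$$\Phi_q(a)^r\lesssim\mathbb E\|R\|_X^r.\tag{7}$$
By Lemma 8 and (F), $\mathbb ED(R)^r\lesssim\mathbb E\|R\|_X^r$. So it suffices to prove $\Phi_q(a)^r\lesssim\mathbb ED(R)^r$.

We use Khintchine's inequality in an $L^q$ space in the form
$$\Big\|\Big(\sum_m|f_m|^2\Big)^{1/2}\Big\|_{L^q}^r\lesssim\mathbb E\Big\|\sum_m\varepsilon_mf_m\Big\|_{L^q}^r.\tag{8}$$
Since $D(R)^q\ge\sum_j\int_{\mathbb T}|\Delta_jR|^q$, this gives $\|\sigma\|_q^r\lesssim\mathbb ED(R)^r$.

It remains to bound $\Psi_{q,k}(a)$. Fix $k$, and put
$$R_m=\sum_{n\in W_{k,m}}a_n\varepsilon_ne_n,\qquad P_i(x,\theta)=\sum_{m\in B_i}R_m(x)e_m(\theta),$$
$$S_i(x)=\|P_i(x,\cdot)\|_{L^p},\qquad S^*=\sup_x\Big(\sum_iS_i(x)^q\Big)^{1/q}.$$

**Step 1: $\mathbb E(S^*)^r\lesssim\mathbb ED(R)^r$.** By (F), we may assume that $a$ is carried by the windows with $m\equiv\nu\pmod2$, for a fixed $\nu$. Let $\chi$ be smooth, supported in $[-1,2]$, and equal to $1$ on $[0,1]$. Poisson summation gives
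$$\sum_{m\in2\mathbb Z+\nu}e(m\theta)\chi(s-m)=\frac12\sum_{l\in\mathbb Z}(-1)^{l\nu}\,\widehat\chi(\theta+\tfrac l2)\,e\big(s(\theta+\tfrac l2)\big).$$
If $s=n2^{-k}$ with $n\in W_{k,m}$ and $m\equiv\nu$, the left side equals $e(m\theta)$. Therefore
$$P_i(x,\theta)=\frac12\sum_l(-1)^{l\nu}\,\widehat\chi(\theta+\tfrac l2)\,\Delta_{k+i}R\big(x+2^{-k}(\theta+\tfrac l2)\big).$$
Since $\widehat\chi$ decays rapidly, for every $x$ we obtain
$$\sum_i\int_0^1|P_i(x,\theta)|^qd\theta\lesssim\sum_l\frac1{(1+|l|)^2}\sum_i\int_0^1\big|\Delta_{k+i}R\big(x+2^{-k}(\theta+\tfrac l2)\big)\big|^qd\theta\lesssim D(R)^q .$$

For $q\ge2$ this proves the claim. For $q<2$, apply the same estimate to $\sum_m\varepsilon'_mR_m$, where the $\varepsilon'_m$ are new independent signs. This series has the same law as $R$. Averaging over $\varepsilon'$ at fixed $x$, using (8), replaces the $L^q$ norm in $\theta$ by the $L^2$ norm. Then take the supremum over $x$ and the remaining expectation.

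**Step 2: the case $q\ge1$.** Hölder's inequality in $\theta$ gives $|\sum_my_mR_m(x)|\le\sum_i|y|_iS_i(x)$. By (A),
$$\Lambda_k(a,w)\lesssim\mathbb E\sup_x\sum_{i\in\mathcal I}w_iS_i(x),\qquad\mathcal I=\{i\ge 0:\sigma_{k+i}\ne0\}.\tag{9}$$
For $q\ge1$ this yields $\Psi_{q,k}(a)\lesssim\mathbb ES^*$, and (7) follows.

**Step 3: the case $q<1$.** We show that $\Psi_{q,k}(a)^q\lesssim\mathbb E(S^*)^q$. We may assume $\mathcal I\ne\emptyset$. Here $S_i^2=\sum_{m\in B_i}|R_m|^2$.

Consider the set of all vectors $(\mathbb ES_i(\tau)^2)_{i\in\mathcal I}$, where $\tau$ is a random point. The joint law of $\tau$ and the signs is specified by one probability measure on $\mathbb T$ for each of the finitely many sign patterns. So this set is compact and convex. It contains the strictly positive vector $(\sigma_{k+i}^2)_{i\in\mathcal I}$.

Maximize $\sum_iu_i^{q/2}$ over this set. Let the maximum $\Theta=\sum_it_i^q$ be attained at $u_i=t_i^2=\mathbb ES_i(\tau^*)^2$. Every $t_i$ is positive, because $u^{q/2}$ has infinite derivative at $0$. The first-order condition is
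$$\sum_it_i^{q-2}\,\mathbb ES_i(\tau)^2\le\Theta\quad\text{for every random point }\tau.\tag{10}$$

Let $\tau'$ maximize $x\mapsto\sum_it_i^{q-1}S_i(x)$, and let $\Sigma$ be the expected maximum. Independently choose $i\in\mathcal I$ with probability $t_i^q/\Theta$, and put $Z=S_i(\tau')/t_i$. Using (10) for the second relation, we have
$$\mathbb EZ=\Sigma/\Theta,\qquad\mathbb EZ^2\le1,\qquad\mathbb EZ^q\le\mathbb E(S^*)^q/\Theta.\tag{11}$$
In particular, $\Sigma\le\Theta$.

Take $w_i=\Theta^{1/q-1}t_i^{q-1}$ for $i\in\mathcal I$, and $w_i=\infty$ otherwise. Then $\sum_iw_i^{q'}=1$, so (9) gives
$$\Psi_{q,k}(a)\lesssim\Theta^{1/q-1}\Sigma\le\Theta^{1/q}.\tag{12}$$

Next we show that $\Theta\lesssim\Sigma$. For $m\in B_i$ with $i\in\mathcal I$, put $y_m=t_i^{q-2}(\mathbb E|R_m(\tau^*)|^2)^{1/2}$. Put $y_m=0$ otherwise. Then $|y|_i=t_i^{q-1}$ for $i\in\mathcal I$. Lemma 6, Cauchy–Schwarz and (9) give
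$$\Theta=\sum_my_m\big(\mathbb E|R_m(\tau^*)|^2\big)^{1/2}\lesssim\sum_my_m\|a1_{W_{k,m}}\|_2+\|y^{[k]}a\|_P\lesssim\sum_it_i^{q-1}\sigma_{k+i}+\Sigma .$$
By Khintchine's inequality, $\sigma_{k+i}\lesssim\mathbb ES_i(0)$. Hence $\Theta\lesssim\Sigma$, that is, $\mathbb EZ\gtrsim1$.

Hölder's inequality gives
$$\mathbb EZ\le(\mathbb EZ^q)^{1/(2-q)}(\mathbb EZ^2)^{(1-q)/(2-q)}.$$
Thus $\mathbb EZ^q\gtrsim1$, and (11) yields $\Theta\lesssim\mathbb E(S^*)^q$. Together with (12) and Step 1, this proves (7).

## 8. Proofs of Theorems 1 and 2

**From signs to general variables.** Let $a$ still be finitely supported. Put $\widetilde\xi=\xi-\xi'$, where $\xi'$ is an independent copy, and let $\widetilde F=\sum a_n\widetilde\xi_nz^n$. Then $\mathbb E|\widetilde\xi_n|\ge\delta$ and $\mathbb E|\widetilde\xi_n|^2\le2$. By the Paley–Zygmund inequality, $\mathbb P(|\widetilde\xi_n|\ge\delta/2)\ge1/L$ for an integer $L=L(\delta)$.

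Choose a random set $T\subset\{n:|\widetilde\xi_n|\ge\delta/2\}$ that contains each index independently with probability $1/L$. By symmetry, (F) and (7),
$$\mathbb E\|\widetilde F\|_X^r\gtrsim\mathbb E\Big\|\sum_{n\in T}a_n\varepsilon_nz^n\Big\|_X^r\ge\frac1L\,\mathbb E\|R\|_X^r\gtrsim\Phi_q(a)^r .$$
The middle inequality holds because the indices can be randomly partitioned into $L$ sets, each distributed as $T$.

We also have $\mathbb E\|\widetilde F\|_X^s\lesssim\Phi_q(a)^s$ for some $s>r$. If $q<1$, take $s=1$ and use Section 6. If $q\ge1$, take $s=p$ and use Section 6 and (E), noting that $\|z^n\|_X\lesssim1$ and $\|a\|_p\le\|\sigma\|_q$. The Paley–Zygmund inequality now gives
$$\mathbb P\big(\|\widetilde F\|_X\ge c\,\Phi_q(a)\big)\ge c.\tag{13}$$

**Infinite series.** Let $a$ be arbitrary, and put $a^N=a1_{[1,N]}$. We claim that $\Phi_q(a^N)\uparrow\Phi_q(a)$. For $q\ge1$ this is clear, since the test sequences $y$ are finitely supported.

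For $q<1$, fix $k$ and take weights $w^N$ within $1/N$ of the infimum defining $\Psi_{q,k}(a^N)$. A subsequence converges coordinatewise in $[1,\infty]$ to some $w$. By Fatou's lemma, $\sum_iw_i^{q'}\le1$. Let $y$ be finitely supported with $|y|_i\le w_i$, and let $0<\lambda<1$. For large $N$ in the subsequence, $|\lambda y|_i\le w_i^N$ for all $i$, and $y^{[k]}a=y^{[k]}a^N$. Hence $\Lambda_k(a,w)\le\lim_N\Psi_{q,k}(a^N)$, which proves the claim.

Almost surely, the partial sums $F_N$ converge to $F$ locally uniformly. Thus $\|F\|_X\le\liminf\|F_N\|_X$, and Section 6 with Fatou's lemma gives the first part of (1).

The partial sum $\widetilde F_N$ is the average of two copies of $\widetilde F$. Each of these is a difference of two copies of $F$. So (13) gives $\mathbb P(\|F\|_X\ge c'\Phi_q(a^N))\ge c/4$. Letting $N\to\infty$ proves the second part of (1), also when $\Phi_q(a)=\infty$.

Finally, $\{\|F\|_X=\infty\}$ is a tail event, so it has probability $0$ or $1$. This proves Theorem 2. Taking $q=2$ and $\beta=1$ proves Theorem 1, except for the assertion about VMOA.

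**VMOA.** Recall that VMOA is the closure of the polynomials in BMOA. We have
$$\Phi(a1_{[2^K,\infty)})=\|a1_{[2^K,\infty)}\|_2+\sup_{k\ge K}\Psi_k(a).$$
Indeed, for $k<K$, let $\widetilde y_m$ be the maximum of $|y^{[k]}|$ on $W_{K,m}$. Then $\|\widetilde y\|_2\le\|y\|_2$ and $|y^{[k]}|1_{[2^K,\infty)}\le\widetilde y^{[K]}$. So the scales $k<K$ contribute at most $\Psi_K(a)$.

If $a\in\ell^2$ and $\Psi_k(a)\to0$, then (1) gives $\mathbb E\|F-F_{2^K-1}\|_{\mathrm{BMOA}}\to0$. Hence $F\in\mathrm{VMOA}$ almost surely.

Conversely, suppose that $F\in\mathrm{VMOA}$ almost surely. Then $a\in\ell^2$ by part 1. Also $\|F-F(\lambda\,\cdot)\|_{\mathrm{BMOA}}\to0$ almost surely as $\lambda\uparrow1$ [8]. By the second part of (1), $\Phi\big(((1-\lambda^n)a_n)_n\big)\to0$. For each fixed $\lambda$, monotonicity gives
$$\limsup_k\Psi_k(a)\le2\,\Phi\big(((1-\lambda^n)a_n)_n\big).$$
Hence $\Psi_k(a)\to0$. ∎

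## 9. Consequences

### The optimal condition on the dyadic variances

**Corollary 9.**

(a) *Assume $(H_2)$ and $a\in\ell^2$. If $\sigma_j=O(j^{-1/2})$, then $F\in\mathrm{BMOA}$ almost surely. If $\sigma_j=o(j^{-1/2})$, then $F\in\mathrm{VMOA}$ almost surely.*

(b) *Suppose that $|a_n|\le C|a_{n'}|$ whenever $n$ and $n'$ lie in the same dyadic block. Then the conditions in (a) are also necessary. More generally, under $(H_p)$, $\|F\|_X<\infty$ almost surely if and only if $\sigma\in\ell^q$ and $\sigma_j=O(j^{-1/2})$.*

*Proof.* (a) Fix $k$ and $y$ with $\|y\|_2\le1$. Put $s=\sup_{j\ge k}\sigma_j$, which we may assume positive, and $E=\sum_{j\ge k}\sigma_j^2$. Let
$$Q(x)=\sum_{m\in\operatorname{supp}y}\Big|\sum_{n\in W_{k,m}}a_ng_ne_n(x)\Big|^2.$$
Then $\|y^{[k]}a\|_P^2\le\mathbb E\max Q$.

The trigonometric polynomial $Q$ has degree less than $2^k$. By Bernstein's inequality, $Q\ge\frac12\max Q$ on an arc of length $\gtrsim2^{-k}$. For fixed $x$, $Q(x)$ is a sum of independent exponential variables with means at most $s^2$. Hence $\mathbb Ee^{Q(x)/(2s^2)}\le e^{E/s^2}$.

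Integrating in $x$ and using Jensen's inequality gives $\mathbb E\max Q\lesssim E+(k+1)s^2$. Thus
$$\Psi_k(a)^2\lesssim\sum_{j\ge k}\sigma_j^2+\sup_{j\ge k}(j+1)\sigma_j^2,$$
and Theorem 1 applies.

(b) For $b$ supported in $B_j$, the Salem–Zygmund estimates [9] give $\|b\|_P\lesssim\sqrt{j+1}\,\|b\|_2$. The reverse inequality holds when the $|b_n|$ are comparable on $B_j$. Testing with $y=(1,0,0,\dots)$ therefore gives $\Psi_{q,k}(a)\gtrsim\sqrt{k+1}\,\sigma_k$.

In the other direction, the Hölder and Hausdorff–Young inequalities give $\|y^{[k]}a1_{B_{k+i}}\|_2\lesssim2^{-i/p}|y|_i\,\sigma_{k+i}$. Hence
$$\Lambda_k(a,w)\lesssim\sup_{j\ge k}\sqrt{j+1}\,\sigma_j\cdot\sum_i2^{-i/p}w_i.$$
If $q\ge1$, then $w_i\le1$. If $q<1$, take $w_i=C_q2^{i/4}$. In both cases the last sum is bounded. ∎

By (b), no weaker condition on $(\sigma_j)$ alone can suffice in (a).

The Nishry–Paquette condition implies $\sigma\in\ell^2$ and $\sigma_j=o(j^{-1/2})$, and it is strictly stronger. For an example, take $\sigma_j^2=1/(l2^l)$ when $j=2^l$, $l\ge1$, and $\sigma_j=0$ otherwise.

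### Random Hankel and Toeplitz matrices

**Corollary 10.** *Assume $(H_2)$. The Hankel matrix $\Gamma=(a_{i+j+1}\xi_{i+j+1})_{i,j\ge0}$ satisfies $\mathbb E\|\Gamma\|\asymp\Phi(a)$. It is almost surely bounded if and only if $\Phi(a)<\infty$. It is almost surely compact if and only if $a\in\ell^2$ and $\Psi_k(a)\to0$.*

*For the Toeplitz matrix $T=(c_{i-j}\xi_{i-j})_{0\le i,j<N}$, where the $\xi_n$, $|n|<N$, are independent and satisfy $(H_2)$,*
$$\mathbb E\|T\|\asymp\Phi(c_{N-1},\dots,c_0,0,\dots)+\Phi(c_{1-N},\dots,c_{-1},0,\dots).$$
*All constants depend only on $\delta$.*

*Proof.* The theorems of Nehari and Fefferman give $\|\Gamma\|\asymp\|F\|_{\mathrm{BMOA}}$. Those of Hartman and Sarason show that $\Gamma$ is compact if and only if $F\in\mathrm{VMOA}$; see [14, Ch. 1].

The lower triangular and strictly upper triangular parts of $T$ are independent and centered. So $\mathbb E\|T\|$ is comparable to the sum of their expected norms. Reversing the rows of the first part and the columns of the second gives the Hankel matrices of the two displayed sequences. ∎

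For constant variances this recovers the known order $\sqrt{N\log N}$ of Meckes [12] and Adamczak [1], for the ensembles studied in [3]. For general variances, [13] gave an upper bound in the Gaussian case.

### Finite variance cannot be dropped from Theorem 1

Let the $\xi_n$ be i.i.d. with $\mathbb E|\xi_1|^2=\infty$. Then $t^{-1}\mathbb E\min(t|\xi_1|^2,1)\to\infty$ as $t\to0$. So there is a summable positive sequence $(t_j)$ with $\sum_j\mathbb E\min(t_j|\xi_1|^2,1)=\infty$.

Put $a_{2^j}=\sqrt{t_j}$, and $a_n=0$ otherwise. Each window contains at most one nonzero coefficient, and $\|b\|_P\le\|b\|_1$. Hence $\Phi(a)\lesssim\|a\|_2<\infty$. However, $\sum|a_n\xi_n|^2=\infty$ almost surely, so $F$ is not even in $H^2$.
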